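\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\ehk}{e_{HK}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Hilbert-Kunz multiplicity and the singular locus]{Hilbert-Kunz multiplicity decays with the codimension of the singular locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study singularities defined by a bounded number of equations of bounded degree, in any number of variables and in any characteristic larger than the degrees. We prove that the Hilbert-Kunz multiplicity and the $F$-signature of such an unmixed singularity are close to $1$ exactly when its singular locus has large codimension $t$. For graded complete intersections and for arbitrary hypersurfaces we bound the distance to $1$ from both sides. It decays exponentially in $t$ when the characteristic is at least $t$, as it does for quadrics, and at least at a stretched exponential rate otherwise. We deduce a Stillman-type theorem: up to a factor arbitrarily close to $1$, both invariants are those of a singularity in a bounded number of variables.
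\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Hilbert-Kunz multiplicity and the $F$-signature}
Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p>0$ and $q$ denotes a power of $p$. Let $(R,\m)$ be the local ring of a closed point on a scheme of finite type over $\Bbbk$.

\begin{definition}[\cite{Mon83}, \cite{HL02}, \cite{Tuc12}]
The Hilbert-Kunz multiplicity and the $F$-signature of $R$ are
$$\ehk(R)=\lim_{q\to\infty}\frac{\ell(R/\m^{[q]})}{q^{\dim R}},\qquad s(R)=\lim_{q\to\infty}\frac{a_q(R)}{q^{\dim R}},$$
where $a_q(R)$ is the largest rank of a free summand of the Frobenius pushforward of $R$ along $u\mapsto u^q$.
\end{definition}

One has $\ehk(R)\geq 1\geq s(R)$. For unmixed $R$, each of the two equalities characterizes regularity \cite{WY00}, \cite{HL02}. Moreover $s(R)>0$ if and only if $R$ is strongly $F$-regular \cite{AL03}.

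\subsection{Singularities with Hilbert-Kunz multiplicity close to $1$}
Let $Q_{p,n}$ be the quadric singularity $x_1^2+\dots+x_n^2=0$ in odd characteristic $p$. Watanabe and Yoshida \cite{WY05} conjectured that it has the least Hilbert-Kunz multiplicity among the unmixed singular rings of its dimension. The following results form the background of this paper.
\begin{enumerate}
\item The conjectured bound holds for complete intersections \cite{ES05}, \cite{CR25}. An unmixed singular ring of dimension $d\geq2$ has $\ehk\geq 1+1/(d!\,d^d)$ \cite{CDHZ12}.
\item The number $\ehk(Q_{p,n})$ can be computed in the representation ring of Han and Monsky \cite{HM93}, and it is a rational function of $p$ \cite{PSSY}. Meng \cite{Men26} proved that it decreases with $p$. His trigonometric formula also shows that $\ehk(Q_{p,n})-1$ decays exponentially in $n$.
\item The limits as $p\to\infty$ have been computed for diagonal hypersurfaces and simple singularities \cite{GM10}, \cite{CR26}.
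\item Lower bounds that keep the $F$-signature away from $0$ as $p\to\infty$ are the subject of \cite{LP26}, \cite{LuP26} and \cite{AA26}.
\end{enumerate}
These results say how close to $1$ the invariants can be, and they compute them for special equations. They leave the following open.

\begin{question}
Which singularities have Hilbert-Kunz multiplicity, or $F$-signature, close to $1$?
\end{question}

Let $t(R)$ be the codimension of the singular locus of $R$, that is, the least height of a prime $\mathfrak p$ such that $R_{\mathfrak p}$ is not regular. If $R$ is unmixed and $\ehk(R)$ is close to $1$, then (1) and localization force $t(R)$ to be large. We prove the converse for equations of bounded number and degree. It is a Frobenius analogue of Birch's theorem \cite{Bir62}, where the codimension of the singular locus controls the error term in a count of solutions.

\subsection{Results}
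Write $S=\Bbbk[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$. Invariants of graded rings are taken at $\m$. Our main result is the following.

\begin{theorem}[See Theorems \ref{graded} and \ref{hypersurface}]\label{main}
For $r\geq1$ and $D\geq 2$ there are constants $C,\kappa>0$, independent of $n$ and $p$, with the following property. Let $p>D$, and let $R$ be either
\begin{enumerate}
\item a complete intersection $S/(f_1,\dots,f_r)$, where the $f_i$ are forms with $2\leq\deg f_i\leq D$, or
\item a hypersurface $S_\m/(f)$, where $0\neq f\in\m^2$ is any polynomial of degree at most $D$.
\end{enumerate}
Put $t=t(R)$ and $\tau=\max\{\min(t,p),\,t^{1/D}\}$. Then
$$\Big(\frac2\pi\Big)^{t}\leq \ehk(R)-1\leq Ce^{-\kappa\tau},\qquad \frac1C\Big(\frac2\pi\Big)^{t}\leq 1-s(R)\leq Ce^{-\kappa\tau}.$$
\end{theorem}

The new content is in the upper bounds. For $p\geq t$ they show that $-\log(\ehk(R)-1)$ and $-\log(1-s(R))$ grow linearly in $t$. In particular, the $F$-signature of the cone over \emph{every} smooth complete intersection of a given multidegree tends to $1$ with the dimension, uniformly in $p>D$. Some condition on $p$ is necessary, by Example \ref{smallp}.

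For smooth hypersurfaces the exponent that we obtain has the correct order $n/d^2$.

\begin{theorem}[See Proposition \ref{rootofunity} and Theorem \ref{exponential}]
Let $R$ be the cone over a smooth hypersurface of degree $d\geq 2$ in $\mathbb P^{n-1}$, and let $p\geq 8dn$. With a constant $C_d$ depending only on $d$,
$$\frac{\pi}{d}\Big(\frac{\sin(\pi/d)}{\pi/d}\Big)^n\leq \ehk(R)-1\leq C_d\exp\Big(-\frac{n}{2^{15}d^2}\Big).$$
\end{theorem}

Combined with the small subalgebras of Ananyan and Hochster \cite{AH20}, Theorem \ref{main} gives information on arbitrary ideals.

\begin{theorem}[See Theorem \ref{stillman}]
For all $c,D\geq2$ and $\varepsilon>0$ there is an integer $B$ with the following property. Let $p>D$ and $R=S_\m/I$, where $I\subset\m$ is generated by $c$ polynomials of degree at most $D$. Then there is a ring $R_0$ of the same kind in at most $B$ variables such that
$$\ehk(R_0)\leq \ehk(R)\leq(1+\varepsilon)\ehk(R_0),\qquad (1-\varepsilon)s(R_0)\leq s(R)\leq s(R_0).$$
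\end{theorem}

\begin{corollary}[See Corollary \ref{equivalence}]
Along a sequence of unmixed rings of this kind, with $c$ and $D$ fixed, the conditions $\ehk\to1$, $s\to1$ and $t\to\infty$ are equivalent.
\end{corollary}

We sketch the proof of Theorem \ref{main} for a form $f$ defining a smooth hypersurface. Multiplication by $f$ splits $S/\m^{[q]}$ into Jordan blocks of length at most $q$. The goal is to show that almost all blocks have length $q$. Differentiating the equation $f^au=0$ shows that the Jacobian ideal changes the lengths of blocks. So a moderate power of this ideal kills a module that counts the blocks in a given range of lengths, and hence so does $y^{h}$ for a linear form $y$ and some $h\leq q/2$. This could not happen if the Jordan type of $f$ were just $q$ copies of that of $f|_{y=0}$. We turn the discrepancy into a fixed contraction factor for each added variable (Proposition \ref{contraction}). When $p$ is small compared with $t$, we instead find a linear section defined by sums of binomials.

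Several ingredients come from earlier work. The description by Jordan blocks is that of \cite{HM93}, and we use the characters of the representation ring as in \cite{Men26}. Derivations were used to control Frobenius powers by Monsky \cite{Mon06}. Comparing a singularity with its hyperplane sections through the Jacobian ideal goes back to Teissier \cite{Tei77}. Lemma \ref{universal} is a version of the universality theorems of \cite{KZ20} and \cite{BDDE22}, proved here in terms of $t(R)$. To our knowledge, bounding the $F$-signature of a hypersurface of low degree by a toric one is an idea of Liu and Pande \cite{LP26}.

We do not obtain the optimal $\kappa$. We also do not know whether $\tau$ can be replaced by $t$ for all $p>D$, and for general ideals we obtain no rate.

\subsection{Outline of the paper}
Section 2 fixes notation and proves the lower bounds. Section 3 contains the estimate for hyperplane sections and the exponential upper bound. Section 4 treats small characteristic and completes the graded case. Section 5 removes the homogeneity assumption, first for hypersurfaces and then for arbitrary ideals.

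\section{Jordan blocks and lower bounds}

\subsection{Standard inequalities}
Put $\lambda_q(R)=\ell(R/\m^{[q]})/q^{\dim R}$, and let $e(R)$ be the Hilbert-Samuel multiplicity.

\begin{lemma}\label{standard}
\begin{enumerate}
\item If $y\in\m$ and $\dim R/yR=\dim R-1$, then $\lambda_q(R)\leq\lambda_q(R/yR)$.
\item $1\leq \ehk(R)\leq e(R)$. If $R$ is a complete intersection cut out by polynomials of degrees $d_1,\dots,d_r$, then $e(R)\leq d_1\cdots d_r$.
\item If $\operatorname{ht}\mathfrak p+\dim R/\mathfrak p=\dim R$, then $\ehk(R_{\mathfrak p})\leq \ehk(R)$.
\item If $R$ is Cohen-Macaulay, then $\ehk(R)-1\leq(e(R)-1)(1-s(R))$.
\item If $R$ is Gorenstein, then $1-s(R)\leq(e(R)-1)(\ehk(R)-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), filter $R/\m^{[q]}$ by the powers of $y$. The first part of (2) is standard and the second is B\'ezout's theorem. Part (3) is in \cite{Kun76} and \cite{HY02}, and (4) is in \cite{HL02}.

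For (5), let $J$ be a minimal reduction of $\m$. Then $s(R)=\ehk(J)-\ehk(J:\m)$ by \cite{HL02}, \cite{Yao06}. Here $\ehk(J)=e(R)$, and $\ehk(J:\m)\leq(e(R)-1)\ehk(R)$ because $J:\m$ has colength $e(R)-1$.
\end{proof}

\subsection{$\Bbbk$-objects}
Following \cite{HM93}, a $\Bbbk$-object is a finite dimensional vector space with a nilpotent operator $T$. It is a direct sum of blocks $\delta_\ell=\Bbbk[T]/(T^\ell)$. On a tensor product the operator is $T\otimes1+1\otimes T$. If $T^q$ kills $N$, then $\delta_q\otimes N$ is a direct sum of copies of $\delta_q$.

\begin{setup}\label{setup}
Let $f_1,\dots,f_r\in\m^2$ be polynomials of degree at most $D$ that form a regular sequence in $S_\m$. Put
$$P=S_\m/(f_1,\dots,f_{r-1}),\qquad f=f_r,\qquad R=P/fP,\qquad M=P/\m^{[q]}P.$$
We regard $M$ as a $\Bbbk$-object with $T=f$. Write the lengths of its blocks as $q\xi_i$, with $0<\xi_i\leq 1$, and put
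$$W_q=q^{r-n}\sum_i\min(\xi_i,1-\xi_i),\qquad W=\limsup_{q\to\infty}W_q.$$
\end{setup}

There are $\ell(R/\m^{[q]})$ blocks, and their lengths add up to $\ell(M)$. Hence
\begin{equation}\label{difference}
\lambda_q(R)-\lambda_q(P)=q^{r-n}\sum_i(1-\xi_i).
\end{equation}
When $r=1$, one has $a_q(R)=\ell\big(S/(\m^{[q]}:f^{q-1})\big)$ by Fedder's description of Frobenius splittings (see \cite{AE05}). Thus $a_q(R)$ is the number of blocks of length $q$.

\subsection{Lower bounds}
\begin{proposition}\label{rootofunity}
If $f$ is a nonzero form of degree $d\geq2$ and $R=S/(f)$, then
$$\ehk(R)-1\geq\frac\pi d\Big(\frac{\sin(\pi/d)}{\pi/d}\Big)^n.$$
\end{proposition}
\begin{proof}
Decompose $S/\m^{[q]}$ into graded blocks and evaluate its Hilbert series at $\zeta=e^{2\pi i/(dq)}$. The value has modulus $\big(\sin\frac\pi d\big/\sin\frac\pi{dq}\big)^n$. A block of length $\ell$ contributes a term of modulus $|1-\zeta^{d\ell}|/|1-\zeta^d|$. This is $0$ for $\ell=q$, and it is at most $1/\sin\frac\pi q$ in general. Therefore
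$$\ell(R/\m^{[q]})-a_q(R)\geq \sin\frac\pi q\,\Big(\frac{\sin(\pi/d)}{\sin(\pi/dq)}\Big)^n.$$
Divide by $q^{n-1}$ and let $q\to\infty$. To finish, use $\ehk(R)-s(R)\leq d(\ehk(R)-1)$, which follows from Lemma \ref{standard}(5).
\end{proof}

\begin{corollary}\label{lower}
If $p>2$ and $R$ is a singular complete intersection, then $\ehk(R)-1\geq(2/\pi)^{t(R)}$.
\end{corollary}
\begin{proof}
Put $t=t(R)$ and choose a singular localization $R_{\mathfrak p}$ of dimension $t$. By Lemma \ref{standard}(3) it is enough to bound $\ehk(R_{\mathfrak p})$. If $t\leq1$, then $\ehk(R_{\mathfrak p})=e(R_{\mathfrak p})\geq2$.

If $t\geq 2$, pass to a flat extension of $R_{\mathfrak p}$ whose closed fiber is an algebraically closed field. The theorem of Enescu and Shimomoto \cite{ES05} then gives $\ehk(R_{\mathfrak p})\geq \ehk(Q_{p,t+1})$. Now apply Proposition \ref{rootofunity} with $d=2$ and $n=t+1$.
\end{proof}

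\section{Hyperplane sections and exponential decay}

\subsection{The action of the Jacobian ideal on blocks}
We work in Setup \ref{setup}. By a \emph{minor} we mean an $r\times r$ minor of the matrix $(\partial f_i/\partial x_j)$. Let $\bb\subset P$ be the ideal generated by $f$ and the squares of all minors.

\begin{lemma}\label{hensel}
For each minor $\Delta$ there is a $\Bbbk$-algebra map $\sigma:S\to S[[z]]$, congruent to the identity modulo $z$, such that $\sigma(f_i)=f_i$ for $i<r$ and $\sigma(f)=f+\Delta^2z$.
\end{lemma}
\begin{proof}
This is Newton's method. Say $\Delta=\det J$, where $J$ consists of the columns of $x_1,\dots,x_r$. Let $J^*$ be the adjugate of $J$. For $v\in zS[[z]]^r$, substitute $x_j+\Delta v_j$ for $x_j$, $1\le j\leq r$. The column $(f_1,\dots,f_r)$ changes by
$$\Delta Jv+\Delta^2Q(v)=\Delta J\big(v+J^*Q(v)\big),$$
where $Q$ has only terms of degree at least $2$ in $v$. By successive approximation in $z$ we can solve $v+J^*Q(v)=zJ^*e_r$, where $e_r$ is the last standard basis vector. The change is then $\Delta^2z\,e_r$.
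\end{proof}

Fix a power $q'<q$ of $p$. Put $F=f^{q'}$ and $K_b=\{u\in M: F^bu=0\}$.

\begin{lemma}\label{shift}
For $1\leq b\leq p-1$ we have $\bb^{[q']}K_b\subset K_{b-1}+FK_{b+1}$.
\end{lemma}
\begin{proof}
Clearly $FK_b\subset K_{b-1}$. Let $\Delta$ be a minor and let $\sigma$ be as in Lemma \ref{hensel}. Since $\sigma(x_j^q)\equiv x_j^q$ modulo $z^q$, the map $\sigma$ induces a ring map $M\to M[z]/(z^q)$.

Let $u\in K_b$ and write $\sigma(u)=u+u_1z+u_2z^2+\cdots$. Then $(F+\Delta^{2q'}z^{q'})^b\sigma(u)=0$. The coefficient of $z^{q'}$ gives
$$F^{b-1}\big(b\Delta^{2q'}u+Fu_{q'}\big)=0.$$
So $b\Delta^{2q'}u+Fu_{q'}\in K_{b-1}$. It follows that $Fu_{q'}\in K_b$, that is, $u_{q'}\in K_{b+1}$. As $b$ is a unit in $\Bbbk$, the lemma follows.
\end{proof}

\begin{corollary}\label{iterate}
\begin{enumerate}
\item If $1\leq b\leq p-1$ and $\Delta$ is a minor, then $\Delta^{2bq'}K_b\subset FM$.
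\item If $1\leq k\leq a\leq p-k$, then $(\bb^{[q']})^{2k-1}K_a\subset K_{a-k}+F^kM$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows by applying Lemma \ref{shift} $b$ times modulo $FM$.

For (2), put $N_{i,j}=F^jK_{a-i+j}$, so that $N_{0,0}=K_a$. If $0\leq i,j<k$, then $1\leq a-i+j\leq p-1$, and Lemma \ref{shift} gives $\bb^{[q']}N_{i,j}\subset N_{i+1,j}+N_{i,j+1}$. After at most $2k-1$ steps, one of the two indices has reached $k$ in each term. Finally, $N_{k,j}\subset K_{a-k}$ and $N_{i,k}\subset F^kM$.
\end{proof}

\subsection{Short blocks}
A very short block contributes little to $W$, but it contributes almost $1$ to the sum in \eqref{difference}. The next result shows that such blocks are rare.

\begin{proposition}\label{short}
In Setup \ref{setup}, assume that $R$ is a domain. Then
$$\ehk(R)\leq \ehk(P)+C\sqrt W,$$
where $C$ depends only on $r$ and $D$.
\end{proposition}
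\begin{proof}
Since $R$ is generically smooth, some minor $\Delta$ is nonzero in $R$. It lies in $\m$. Thus $R/\Delta R$ is a complete intersection of dimension $n-r-1$, and $\ehk(R/\Delta R)\leq rD^{r+1}$ by Lemma \ref{standard}(2).

Let $0<\varepsilon<1/2$ and $q\geq1/\varepsilon$. Consecutive integers of the form $bq'$, with $1\leq b\leq p-1$ and $q'$ a power of $p$, have ratio at most $2$. So we can choose $b$ and $q'$ with $\varepsilon q\leq bq'\leq2\varepsilon q$, and then $q'<q$.

The generators of the blocks with $\xi_i\leq\varepsilon$ lie in $K_b$. Their images in $M/fM=R/\m^{[q]}$ are linearly independent, and by Corollary \ref{iterate}(1) they are killed by $\Delta^{2bq'}$. The kernel and the cokernel of $\Delta^{2bq'}$ on $R/\m^{[q]}$ have the same dimension. Hence the number of these blocks is at most
$$2bq'\,\ell\big(R/(\Delta R+\m^{[q]})\big)\leq4\varepsilon q^{n-r}\lambda_q(R/\Delta R).$$
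Every other block satisfies $1-\xi_i\leq\varepsilon^{-1}\min(\xi_i,1-\xi_i)$. So \eqref{difference} gives
$$\ehk(R)-\ehk(P)\leq4rD^{r+1}\varepsilon+W/\varepsilon.$$
Since $W\leq \ehk(R)\leq D^r$, we may take $\varepsilon=\sqrt W/(3D^r)$. If $W=0$, let $\varepsilon\to0$ instead.
\end{proof}

\subsection{The contraction estimate}
In this subsection the $f_i$ are homogeneous, and we regard $P$ and $R$ as graded rings. We assume that $R$ has positive dimension and an isolated singularity. Put $\theta=2rD$.

\begin{lemma}\label{powers}
For all $j\geq1$ we have $\m^{\theta(j+n)}P\subset\bb^j$.
\end{lemma}
\begin{proof}
The ideal $\bb$ is $\m$-primary and is generated in degrees at most $\theta$. So it contains a system of parameters of $P$ consisting of forms of degree $\theta$. The quotient of $P$ by these parameters is an Artinian complete intersection of socle degree at most $n(\theta-1)$. Hence $P$ is generated in degrees at most $n(\theta-1)$ as a module over the subalgebra generated by the parameters. The claim follows by comparing degrees.
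\end{proof}

From now on we assume $p\geq4\theta n$, and we put
$$k=\Big\lfloor\frac p{8\theta}\Big\rfloor,\qquad \eta=\frac kp,\qquad q'=\frac qp,\qquad F=f^{q'}.$$
Since $n\geq2$, we have $k\geq1$ and $1/(16\theta)\leq\eta\leq1/(8\theta)$.

Let $y$ be a linear form that is a nonzerodivisor on $R$, hence also on $P$. Put $P'=P/yP$, $R'=R/yR$ and $M'=M/yM$. For $0\leq a\leq p$ put
$$\rho(a)=\dim M/F^aM,\qquad \rho'(a)=\dim M'/F^aM',\qquad E(a)=q\rho'(a)-\rho(a).$$
Filtering by the powers of $y$ shows that $E(a)\geq0$, with equality exactly when $M/F^aM$ is free over $\Bbbk[y]/(y^q)$.

\begin{lemma}\label{defect}
For $k\leq a\leq p-k$,
$$E(a)\geq\frac q8\big(2\rho'(a)-\rho'(a+k)-\rho'(a-k)\big).$$
\end{lemma}
\begin{proof}
Put $h=\theta(2k-1+n)q'$ and $g=q-h$. Our choices give $h\leq q/2\leq g$. By Lemma \ref{powers}, $y^h\in(\bb^{[q']})^{2k-1}$. So Corollary \ref{iterate}(2) gives
\begin{equation}\label{kill}
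y^hK_a\subset K_{a-k}+F^kM.
\end{equation}

Put $C=M/F^aM$ and $C''=M/F^{a+k}M\oplus M/F^{a-k}M$. There is an exact sequence
\begin{equation}\label{mesh}
C\xrightarrow{\ \varphi\ }C''\xrightarrow{\ \psi\ }C\longrightarrow0,\qquad \varphi(u)=(F^ku,u),\quad \psi(v,w)=v-F^kw.
\end{equation}
The kernel of $\varphi$ is the image of $F^{a-k}K_a$ in $C$. By \eqref{kill} it is killed by $y^h$.

Let $\bar B$ be the kernel of the induced map $C/y^gC\to C''/y^gC''$. We estimate its dimension from both sides.

\emph{Upper bound.} Consider the spaces
$$H_1=\ker(y^g|_C)/y^hC,\qquad H_2=\ker(y^h|_C)/y^gC.$$
Each has dimension $\dim C/y^gC+\dim C/y^hC-\dim C$, which is at most $(g+h)\rho'(a)-\rho(a)=E(a)$.

For $\bar u\in\bar B$ choose a lift $u\in C$ and an element $v\in C''$ with $\varphi(u)=y^gv$. Make these choices linearly in $\bar u$. Since $y^g\psi(v)=0$, we obtain a linear map $\bar B\to H_1$, $\bar u\mapsto[\psi(v)]$. Suppose that $\bar u$ is in its kernel. By \eqref{mesh} we can write $v=y^hv_1+\varphi(u_1)$. As $y^q=0$, we get $\varphi(u-y^gu_1)=0$. Hence $y^h$ kills $u-y^gu_1$, and so $\bar u\in H_2$. Therefore $\dim\bar B\leq2E(a)$.

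\emph{Lower bound.} Put $\bar\rho(b)=\dim M/(F^b,y^g)M$. Reducing \eqref{mesh} modulo $y^g$ gives
$$\dim\bar B=2\bar\rho(a)-\bar\rho(a+k)-\bar\rho(a-k).$$
We have $\bar\rho(a\pm k)\leq g\rho'(a\pm k)$. Since $y^gC$ is a quotient of $C/y^hC$, we also have $\bar\rho(a)\geq\rho(a)-h\rho'(a)=g\rho'(a)-E(a)$. Thus
$$\dim\bar B\geq g\big(2\rho'(a)-\rho'(a+k)-\rho'(a-k)\big)-2E(a).$$
The expression in parentheses is nonnegative, since it is the dimension of the kernel in the analogue of \eqref{mesh} for $M'$. The lemma follows from the two bounds and $g\geq q/2$.
\end{proof}

We now add up these inequalities. Put $m=\lfloor p/k\rfloor$. Let $G$ be the list of the $2(m-1)$ integers $jk$ and $p-jk$, for $1\leq j\leq m-1$. They all lie in $[k,p-k]$. For $0\leq\xi\leq1$ define
$$\omega(\xi)=\sum_{a\in G}\Big(\min\Big(\frac ap,\xi\Big)-\frac ap\,\xi\Big),\qquad \Phi_q(R)=q^{r-n}\sum_i\omega(\xi_i).$$
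Each summand of $\omega(\xi)$ lies between $0$ and $\min(\xi,1-\xi)$. The summand with $a=k$ is at least $\eta\min(\xi,1-\xi)$. Hence
\begin{equation}\label{omega}
\eta\min(\xi,1-\xi)\leq\omega(\xi)\leq\frac2\eta\min(\xi,1-\xi).
\end{equation}
Define $\Phi_q(R')$ in the same way from the blocks $q\xi_i'$ of $f$ on $M'$, with $n-1$ in place of $n$.

\begin{proposition}\label{contraction}
$\displaystyle \Phi_q(R)\leq\Big(1-\frac{\eta^2}8\Big)\Phi_q(R')+\frac1\eta\big(\lambda_q(P')-\lambda_q(P)\big).$
\end{proposition}
\begin{proof}
We have $\rho(a)=q\sum_i\min(a/p,\xi_i)$, and similarly for $\rho'$. Also $\sum_{a\in G}a/p=m-1$. Therefore
\begin{equation}\label{drop}
\Phi_q(R')-\Phi_q(R)=q^{r-n-1}\Big(\sum_{a\in G}E(a)-(m-1)E(p)\Big).
\end{equation}
Here $q^{r-n-1}E(p)=\lambda_q(P')-\lambda_q(P)\geq0$ and $m-1\leq1/\eta$.

Next,
$$2\rho'(a)-\rho'(a+k)-\rho'(a-k)=q\sum_i\max\Big(0,\ \eta-\Big|\xi_i'-\frac ap\Big|\Big).$$
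For $\xi\leq1/2$, the sum of $\max(0,\eta-|\xi-j\eta|)$ over $1\leq j\leq m-1$ equals $\min(\xi,\eta)$, because $(m-1)\eta>1/2$. This is at least $2\eta\xi$. By the symmetry of $G$ and by \eqref{omega}, for every $\xi\in[0,1]$ we get
$$\sum_{a\in G}\max\Big(0,\ \eta-\Big|\xi-\frac ap\Big|\Big)\geq2\eta\min(\xi,1-\xi)\geq\eta^2\omega(\xi).$$
Lemma \ref{defect} now gives
$$\sum_{a\in G}E(a)\geq\frac{q^2\eta^2}8\sum_i\omega(\xi_i')=\frac{\eta^2}8\,q^{n-r+1}\Phi_q(R').$$
Substituting this in \eqref{drop} finishes the proof.
\end{proof}

\subsection{The exponential bound}
\begin{theorem}\label{exponential}
Put $\kappa_r=2^{-13-2r}D^{-2}$. There is a constant $C_r$, depending only on $r$ and $D$, with the following property. Let $R=S/(f_1,\dots,f_r)$ be a graded complete intersection with $2\leq\deg f_i\leq D$. If $t$ is an integer with $0\leq t\leq t(R)$ and $p\geq8rD(t+r)$, then
$$\ehk(R)-1\leq C_re^{-\kappa_rt}.$$
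\end{theorem}
\begin{proof}
We use induction on $r$. For $r=0$ the ring is regular. Let $r\geq1$. Since $\ehk(R)\leq D^r$, we may assume $t\geq2$. We cut by general linear forms, using Bertini's theorem and Lemma \ref{standard}(1). This reduces us to the case where $R$ has dimension $t$ and an isolated singularity. Then $R$ is a normal domain, $n=t+r$ and $p\geq4\theta n$.

Cutting further, we obtain rings $R=R_t,R_{t-1},\dots,R_0$ with $\dim R_j=j$, each regular away from the vertex. Let $P_j$ be the corresponding sections of $P$, so that $R_j=P_j/fP_j$. The Jacobian criterion gives $\Sing P_j\cap V(f)\subset\Sing R_j$. Since $\Sing P_j$ is a cone, it has dimension at most $1$, so $t(P_j)\geq j$. By induction,
\begin{equation}\label{inductive}
\ehk(P_j)-1\leq C_{r-1}e^{-\kappa_{r-1}j}\qquad(0\leq j\leq t).
\end{equation}

The numbers $k$ and $\eta$ depend only on $p$ and $\theta$, so they are the same for all $j$. Put $\Phi_j=\limsup_q\Phi_q(R_j)$. We have
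$$\eta^2/8\geq2^{-13}(rD)^{-2}\geq\kappa_{r-1}.$$
So Proposition \ref{contraction} and \eqref{inductive} give, for $1\leq j\leq t$,
$$\Phi_j\leq e^{-\kappa_{r-1}}\Phi_{j-1}+16\theta\,C_{r-1}e^{-\kappa_{r-1}(j-1)}.$$
Moreover $\Phi_0\leq16\theta D^r$ by \eqref{omega}. Hence $\Phi_t\leq C'(t+1)e^{-\kappa_{r-1}t}$, where $C'$ depends only on $r$ and $D$.

By \eqref{omega} we have $W\leq16\theta\Phi_t$. Proposition \ref{short} and \eqref{inductive} then yield
$$\ehk(R)-1\leq C''\sqrt{t+1}\;e^{-\kappa_{r-1}t/2},$$
with $C''$ depending only on $r$ and $D$. Since $\kappa_r=\kappa_{r-1}/4$, this is at most $C_re^{-\kappa_rt}$ for a suitable $C_r$.
\end{proof}

\section{Small characteristic}
In this section we assume only that $p>D\geq2$. In particular, $p$ is odd.

\subsection{Sums of binomials}
\begin{lemma}\label{model}
Let $2\leq d\leq D$, and consider the form
$$h=\sum_{l=1}^L(u_{l1}\cdots u_{ld}-v_{l1}\cdots v_{ld})$$
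in $2dL$ variables. Its hypersurface ring $H$ satisfies $\ehk(H)-1\leq(D-1)(1-2^{1-2D})^L$.
\end{lemma}
\begin{proof}
For a $\Bbbk$-object killed by $T^q$, let $\nu$ be the proportion of its dimension that lies in blocks of length less than $q$. A tensor product with $\delta_q$ is a sum of copies of $\delta_q$. Hence $\nu$ is submultiplicative under tensor products.

Consider one binomial $U-V$, with $U=u_1\cdots u_d$ and $V=v_1\cdots v_d$, acting on $\Bbbk[u,v]/\m^{[q]}$. We have $(U-V)^{q-1}=\sum_{i=0}^{q-1}U^iV^{q-1-i}$. Multiply this by the monomials $u^\alpha v^\beta$ that have $\alpha_1=0$ and all exponents at most $(q-1)/2$. Each product is nonzero, because the term with $i=(q-1)/2$ survives. Distinct products share no monomial, because the exponent of $u_1$ determines $i$. So there are at least $(q/2)^{2d-1}$ blocks of length $q$, and $\nu\leq1-2^{1-2d}$.

The $\Bbbk$-object of $h$ is the $L$-th tensor power of this one. Letting $q\to\infty$ gives $1-s(H)\leq(1-2^{1-2D})^L$. Now apply Lemma \ref{standard}(4).
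\end{proof}

\subsection{Prescribing a linear section}
\begin{lemma}\label{universal}
Let $R=S/(f_1,\dots,f_r)$ be a graded complete intersection with degrees $2\leq d_j\leq D<p$, and suppose that $t(R)\geq2rm^D$. Let $h_1,\dots,h_r$ be any forms in $m$ variables with $\deg h_j=d_j$. Then there is a linear map $\Lambda:\Bbbk^m\to\Bbbk^n$ such that $f_j\circ\Lambda=h_j$ for all $j$.
\end{lemma}
\begin{proof}
Put $t=t(R)$. Let $g$ be a nonzero linear combination of some $f_j$ of the same degree. The Jacobian criterion gives $V(\nabla g)\cap\Spec R\subset\Sing R$. As $V(\nabla g)$ is a cone, it follows that $\dim V(\nabla g)\leq n-t$.

For $v=(v_1,\dots,v_m)\in(\Bbbk^n)^m$ write
$$f_j(z_1v_1+\dots+z_mv_m)=\sum_{|\alpha|=d_j}f_{j,\alpha}(v)z^\alpha.$$
There are $N\leq rm^D$ forms $f_{j,\alpha}$. We must show that the map $\pi:\mathbb A^{mn}\to\mathbb A^N$ that they define is surjective.

Let $G$ be a nontrivial linear combination of the $f_{j,\alpha}$. Give the coordinates of $v_i$ the weight $(D+1)^i$. The part of $G$ of highest weight is then a single coefficient $g_\alpha$ of $g(\sum z_iv_i)$, for some $g$ as above. The ideal of highest weight parts of $(\nabla G)$ contains $(\nabla g_\alpha)$. Hence $\dim V(\nabla G)\leq\dim V(\nabla g_\alpha)$.

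On the diagonal $v_1=\dots=v_m=x$, the form $g_\alpha$ equals $g(x)$ times a multinomial coefficient, which is nonzero because $p>D$. So the cone $V(\nabla g_\alpha)$ meets the diagonal inside $V(\nabla g)$. Therefore
$$\dim V(\nabla G)\leq(m-1)n+(n-t)=mn-t.$$

Let $G$ vary over $\mathbb P^{N-1}$. We see that the locus where $\pi$ is not smooth has dimension at most $mn-t+N-1$, which is less than $mn-N$. The fiber $\pi^{-1}(0)$ has dimension at least $mn-N$, so $\pi$ is smooth at one of its points. Hence the image of $\pi$ contains a neighborhood of $0$. The image is also stable under a scaling with positive weights, so it is all of $\mathbb A^N$.
\end{proof}

\subsection{Graded complete intersections}
\begin{theorem}\label{graded}
Theorem \ref{main} holds in case \textup{(1)}.
\end{theorem}
\begin{proof}
Since $e(R)\leq D^r$, parts (4) and (5) of Lemma \ref{standard} reduce the statement for $s(R)$ to the statement for $\ehk(R)$. The lower bound is Corollary \ref{lower}. We prove two upper bounds, with constants depending only on $r$ and $D$.

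First apply Theorem \ref{exponential} with $\min\{t,\lfloor p/(8rD)\rfloor-r\}$ in place of $t$. If this number is negative, then $p$ is bounded and we use $\ehk(R)\leq D^r$ instead. We get $\ehk(R)-1\leq Ce^{-\kappa\min(t,p)}$.

For the second bound put $L=\lfloor(t/2r)^{1/D}/(2rD)\rfloor$. We may assume $L\geq1$, since otherwise $t$ is bounded. Take forms $h_1,\dots,h_r$ as in Lemma \ref{model}, of degrees $\deg f_j$ and in disjoint sets of variables. They involve $m\leq2rDL$ variables in total, so Lemma \ref{universal} provides a map $\Lambda$. This map is injective, because no nonzero constant vector field kills all the $h_j$.

Thus the tensor product of the hypersurface rings of the $h_j$ is the quotient of $R$ by $n-m$ linear forms, and its dimension is $\dim R-(n-m)$. The function $\lambda_q$ is multiplicative on tensor products. So Lemmas \ref{standard}(1) and \ref{model} give
$$\ehk(R)\leq\big(1+(D-1)(1-2^{1-2D})^L\big)^r\leq1+Ce^{-\kappa t^{1/D}}.\qedhere$$
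\end{proof}

\begin{example}\label{smallp}
The form $f=x_1^{p+1}+\dots+x_n^{p+1}$ defines an isolated singularity and lies in $\m^{[p]}$. So all its blocks have length at most $q/p$. Hence $\ehk\geq p$ and $s=0$ for every $n$.
\end{example}

\section{Inhomogeneous equations}

\subsection{Hypersurfaces}
The $\Bbbk$-objects killed by $T^p$ span a subring of the representation ring, which is the Green ring of $\mathbb Z/p\mathbb Z$. The assignment
$$\chi(\delta_\ell)=\frac{\sin(\ell\pi/p)}{\sin(\pi/p)}\qquad(1\leq\ell\leq p)$$
is a ring homomorphism on it \cite{Gre62}; see \cite[Sections 2 and 4]{Men26}. For $f\in\m$ let $A_f$ be the $\Bbbk$-object $S/\m^{[p]}$ with $T=f$, and put
$$\gamma(f)=p^{-n}\chi(A_f)\in[0,1].$$

\begin{lemma}\label{gamma}
\begin{enumerate}
\item If $f$ and $g$ involve disjoint sets of variables, then $\gamma(f+g)=\gamma(f)\gamma(g)$. Also $\gamma(\mu f)=\gamma(f)$ for $\mu\in\Bbbk^*$.
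\item Restricting $f$ to a linear subspace does not decrease $\gamma(f)$.
\item In Setup \ref{setup} with $r=1$ and $p$ odd, $W_q/\pi\leq\gamma(f)\leq(\pi/2)W_q$ for all $q\geq p$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because $A_{f+g}=A_f\otimes A_g$.

For (2), note that $\ell\mapsto\chi(\delta_\ell)$ is concave on $\{0,\dots,p\}$ and vanishes at both ends. So it is a nonnegative combination of the functions $\min(a,\ell)-a\ell/p$. Consequently $\gamma(f)$ is a nonnegative combination of the numbers $p^{-n}\dim(A_f/f^aA_f)-a/p$, with coefficients depending only on $p$. None of these numbers decreases on restriction to a hyperplane $y=0$, as we see by filtering by the powers of $y$.

For (3), flatness of Frobenius shows that $S/\m^{[q]}$ with the operator $f^{q/p}$ is a sum of $(q/p)^n$ copies of $A_f$. Under $f^{q/p}$, a block of $f$ of length $q\xi$ splits into $q/p$ blocks. Their lengths are $\lfloor p\xi\rfloor$ or $\lceil p\xi\rceil$, possibly zero, with mean $p\xi$. Hence
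$$\gamma(f)=\frac{q^{1-n}}{p\sin(\pi/p)}\sum_i\sigma(\xi_i),$$
where $\sigma$ is the piecewise linear interpolation of $\sin\pi\xi$ at the multiples of $1/p$. It remains to note that $\min(\xi,1-\xi)\leq\sigma(\xi)\leq\pi\min(\xi,1-\xi)$ and $2\leq p\sin(\pi/p)\leq\pi$.
\end{proof}

\begin{theorem}\label{hypersurface}
Theorem \ref{main} holds in case \textup{(2)}.
\end{theorem}
\begin{proof}
As in Theorem \ref{graded}, only the upper bound for $\ehk(R)$ needs a proof. We may assume $t\geq2$, so that $R$ is a normal domain.

Write $f=g_2+\dots+g_D$ as a sum of forms. For each $g_j\neq0$ put $t_j=t(S/(g_j))$. By Euler's formula, the cone $V(\nabla g_j)$ lies in $V(g_j)$, and it has codimension $t_j+1$ in $\mathbb A^n$. The intersection of these cones lies in the singular locus of $V(f)$. Hence $t+1\leq\sum(t_j+1)$. Fix $j$ with $t_j\geq t/D-1$.

Choose distinct scalars $c_1,\dots,c_D\in\Bbbk^*$. By Vandermonde's determinant there are scalars $\mu_i$ with $\sum_i\mu_if(c_ix)=g_j(x)$. Thus $g_j$ is the restriction to a linear subspace of a sum of at most $D$ nonzero multiples of $f$ in disjoint sets of variables. By Lemma \ref{gamma} and \eqref{difference},
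$$\gamma(f)^D\leq\gamma(g_j)\leq\frac\pi2\big(\ehk(S/(g_j))-1\big).$$
By Theorem \ref{graded}, the right side is at most $C'e^{-\kappa'\tau}$, with $C'$ and $\kappa'$ depending only on $D$. Finally, Proposition \ref{short} and Lemma \ref{gamma}(3) give $\ehk(R)-1\leq C\sqrt{\pi\gamma(f)}$.
\end{proof}

\subsection{Arbitrary ideals}
A form of degree $d\geq2$ has \emph{strength at least $N$} if it is not a sum of $N$ or fewer products of two forms of lower degree. Nonzero linear forms have infinite strength.

We use the following theorem of Ananyan and Hochster \cite[Theorem A]{AH20}. For all $b$, $D$ and $t$ there is an integer $N$, independent of $\Bbbk$ and $n$, with this property. Let $g_1,\dots,g_b$ be linearly independent forms of positive degrees at most $D$, and suppose that every nonzero homogeneous linear combination of them has strength at least $N$. Then they form a regular sequence, and $S/(g_1,\dots,g_b)$ is regular in codimension $t$.

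\begin{theorem}\label{stillman}
For all $c,D\geq2$ and $\varepsilon>0$ there is an integer $B$ with the following property. Let $p>D$ and $R=S_\m/I$, where $I\subset\m$ is generated by $c$ polynomials of degree at most $D$. Then there is a flat local map
$$R_0=\Bbbk[T_1,\dots,T_b]_{(T)}/I_0\longrightarrow R,$$
where $b\leq B$ and $I_0$ is generated by $c$ polynomials of degree at most $D$. Its closed fiber is a normal complete intersection, and
$$\ehk(R_0)\leq \ehk(R)\leq(1+\varepsilon)\ehk(R_0),\qquad (1-\varepsilon)s(R_0)\leq s(R)\leq s(R_0).$$
\end{theorem}
\begin{proof}
Combine the theorem just quoted with Theorem \ref{graded}, after eliminating the linear forms. For each $b$ we obtain an integer $N(b)$ such that any $b$ forms as above, with $N=N(b)$, define a normal complete intersection $Z$ with $\ehk(Z)\leq1+\varepsilon$ and $s(Z)\geq1-\varepsilon$.

We now use the reduction of \cite{AH20}. Start with a homogeneous basis $g_1,\dots,g_b$ of the span of the homogeneous components of the generators of $I$. Suppose that some nonzero homogeneous linear combination does not have strength at least $N(b)$. Write it as a sum of at most $N(b)$ products. Replace one of the $g_i$ that occur in it by the factors of these products, and pass to a basis again.

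This step does not shrink the subalgebra $\Bbbk[g]$. It decreases the vector
$$(\#\{i:\deg g_i=D\},\ \dots,\ \#\{i:\deg g_i=1\})$$
lexicographically. Only finitely many vectors can occur at the start, and each vector has finitely many possible successors. By K\"onig's lemma, the process stops with $b\leq B$, where $B$ depends only on $c$, $D$ and $\varepsilon$.

The final forms are a regular sequence, so $S$ is free over $\Bbbk[g]\cong\Bbbk[T_1,\dots,T_b]$. The generators of $I$ are polynomials of degree at most $D$ in the $g_i$, and these polynomials define $I_0$. The map $R_0\to R$ is flat and local, with closed fiber $Z=S_\m/(g)$.

Let $\m_0$ be the maximal ideal of $R_0$. A composition series of $R_0/\m_0^{[q]}$ shows that $\lambda_q(R)\leq\lambda_q(R_0)\lambda_q(Z)$. This gives the upper bound for $\ehk(R)$.

The ideal $\mathfrak p=\m_0R$ is prime of height $\dim R_0$, and $\operatorname{ht}\mathfrak p+\dim R/\mathfrak p=\dim R$. The map $R_0\to R_{\mathfrak p}$ is flat, and its closed fiber is a field. So $\ehk(R_0)=\ehk(R_{\mathfrak p})\leq \ehk(R)$ by Lemma \ref{standard}(3).

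Finally, Yao \cite[Section 5]{Yao06} proved that $s(R_0)s(Z)\leq s(R)\leq s(R_0)$ for a flat local map whose closed fiber $Z$ is Gorenstein.
\end{proof}

\begin{corollary}\label{equivalence}
Fix $c$ and $D$. For $i\geq1$, let $R_i$ be an unmixed ring as in Theorem \ref{stillman}. The number of variables and the characteristic $p_i>D$ may depend on $i$. The following are equivalent:
\begin{enumerate}
\item $t(R_i)\to\infty$, where $t=\infty$ for a regular ring;
\item $\ehk(R_i)\to1$;
\item $s(R_i)\to1$.
\end{enumerate}
When they hold, $R_i$ is a strongly $F$-regular complete intersection for all large $i$.
\end{corollary}
\begin{proof}
Assume (1), fix $0<\varepsilon<1$, and apply Theorem \ref{stillman} to $R=R_i$. If $t(R)>B$, then $R_{\mathfrak p}$ is regular, because $\operatorname{ht}\mathfrak p\leq B$. By flatness $R_0$ is regular. Hence $R$ is a complete intersection with $\ehk(R)\leq1+\varepsilon$ and $s(R)\geq1-\varepsilon$. This proves (2), (3) and the last assertion.

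Assume (3). For large $i$ the ring $R_i$ is strongly $F$-regular, hence Cohen-Macaulay. It is a quotient of a complete intersection of the same dimension, cut out by at most $c$ general linear combinations of its equations. So $e(R_i)\leq D^c$, and Lemma \ref{standard}(4) gives (2).

Assume (2), and suppose that $t=t(R_i)$ is finite. A singular localization of $R_i$ of dimension $t$ is formally unmixed. Its Hilbert-Kunz multiplicity is at least $2$ if $t\leq1$, and at least $1+1/(t!\,t^t)$ otherwise \cite{CDHZ12}. By Lemma \ref{standard}(3) the same bound holds for $R_i$. This proves (1).
\end{proof}

\end{document}
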